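\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\symb}{symb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\lm}{\mathrm l}
\newcommand{\rmu}{\mathrm r}
\newcommand{\pr}{\mathbf{pr}}
\newcommand{\ldb}{\{\!\{}
\newcommand{\rdb}{\}\!\}}
\newcommand{\itr}{{\textstyle\int}\tr}

\begin{document}
\title{Poisson Difference Operators and Double Multiplicative Poisson Vertex Algebras: a Short Proof of the Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
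\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Casati and Wang: a skewsymmetric nonabelian difference operator is Poisson if and only if its $\lambda$ bracket defines a double multiplicative Poisson vertex algebra. We adjoin three free parameters $x,y,z$ and compute the ordinary Jacobiator of the functionals $\itr xa$, $\itr yb$, $\itr zc$ in two ways. One way gives the Olver--Sokolov trivector, and the other gives the double Jacobi identity for $a,b,c$. The argument treats any number of components and all triples $a,b,c$ at once. We then pass to nonlocal operators by interpolation on periodic lattices.
\end{abstract}

\tableofcontents

\section{Introduction}

Hamiltonian structures of nonabelian evolution equations are described in two languages. In the $\theta$ formalism of Olver and Sokolov \cite{OS}, an operator is Poisson when a certain functional trivector vanishes. In the theory of double Poisson algebras \cite{VdB} and double Poisson vertex algebras (PVAs) \cite{DSKV}, one imposes a double Jacobi identity with values in a triple tensor product. The version of the latter theory for differential-difference equations was introduced independently by Casati and Wang \cite{CW} and by Fairon and Valeri \cite{FV}. Casati and Wang proved that the two conditions are equivalent \cite[Theorem 3.3]{CW}.

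Their proof \cite[Appendix A]{CW} expands both conditions in double partial derivatives. It symmetrises the trivector into six terms, pairs these by skewsymmetry and changes of summation indices, and compares the result with the double Jacobi identity. The computation is written for scalar operators and for the generator of the algebra. Passing from generators to arbitrary elements takes a second computation, which establishes the cyclic symmetry and the Leibniz rule of the triple $\lambda$ bracket \cite[\S3.2]{FV}. We know of no other proof in the difference setting. Related results rest on a Schouten bracket or a cochain complex: see \cite[\S4]{VdB} for the ultralocal case, \cite{FV2} for the differential case, and \cite{Li1,Li2} for Maurer--Cartan descriptions that include shifts.

Our proof replaces both computations by one observation: \emph{the double Jacobi identity is the ordinary Jacobi identity for functionals that contain free parameters}. The parameters play the part of the tensor signs, and their lattice positions record the powers of $\lambda$ and $\mu$.

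The ingredients have precedents. Ginzburg \cite[\S1.3]{G} treats double derivations as ordinary derivations by adjoining a free variable. Lemma \ref{lem:olver} is the classical formula for the Jacobiator \cite[\S7.1]{O}, whose noncommutative differential form is discussed in \cite{OS,K}. Lemma \ref{lem:double} is related to Van den Bergh's formula \cite[Proposition 2.4.2]{VdB} for the Jacobiator as a difference of two multiplied-out triple brackets. The parameters keep those two brackets apart and make the multiplication injective. We prove everything that we use.

In Section \ref{sec:def} we recall the definitions and state the theorem. In Section \ref{sec:proof} we prove it for local operators. In Section \ref{sec:nonloc} we make precise the formal conventions of \cite{CW} for nonlocal operators and deduce that case from the local one. Section \ref{sec:disc} contains some concluding comments.

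\section{Poisson operators and double multiplicative PVAs}\label{sec:def}

Let $\A$ be the real algebra of noncommutative Laurent polynomials in $u^i_n$, for $1\le i\le\ell$ and $n\in\mathbb Z$, with the automorphism $\cS u^i_n=u^i_{n+1}$. Let $\hat\A=\A\langle\theta_{i,n}\rangle$ be obtained by adjoining free variables $\theta_{i,n}=\cS^n\theta_i$ of degree $1$. We omit the lattice index when it is $0$. For these algebras and the ones below, $\itr$ is the projection modulo graded commutators and the image of $\cS-1$.

A \emph{local difference operator} is a finite sum
\[
L=\sum\lm_f\rmu_g\cS^p,\qquad Lw=\sum f\,(\cS^pw)\,g .
\]
We identify it with its \emph{symbol} $\sum f\otimes g\,\lambda^p$. Its adjoint is $L^\dagger=\sum\cS^{-p}\lm_g\rmu_f$, and for matrices $(L^\dagger)^{ij}=(L^{ji})^\dagger$. Throughout, $H$ is an $\ell\times\ell$ matrix of operators with coefficients in $\A$ that is skewsymmetric, $H^\dagger=-H$.

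For an $\ell$-tuple $v$, let $\pr_v$ be the derivation that commutes with $\cS$, sends $u^i$ to $v^i$ and annihilates all adjoined variables. For $v=H\Theta=(\sum_jH^{ij}\theta_j)_i$ it is an odd derivation.

\begin{definition}
The operator $H$ is \emph{Poisson} if the trivector
\[
\Omega=\tfrac12\,\pr_{H\Theta}\,\itr\sum_{i,j}\theta_iH^{ij}\theta_j
\]
vanishes.
\end{definition}

For $a\in\A$, let $a_*$ be its Fr\'echet derivative, the row of local operators such that $\pr_va=a_*v$. The \emph{$\lambda$ bracket of $H$} is
\begin{equation}\label{eq:master}
\ldb a_\lambda b\rdb=\text{the symbol of }H_{a,b},\qquad H_{a,b}:=b_*\,H\,a_*^\dagger .
\end{equation}
This is the master formula of \cite[\S3.3]{CW}, read as a composition of operators. We have $H_{u^i,u^j}=H^{ji}$. From $(\cS a)_*=\cS a_*$, $(ab)_*=\rmu_ba_*+\lm_ab_*$ and $H^\dagger=-H$ we get
\begin{equation}\label{eq:axioms}
\begin{gathered}
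H_{\cS a,b}=H_{a,b}\,\cS^{-1},\qquad H_{a,\cS b}=\cS H_{a,b},\\
H_{a,bc}=\rmu_cH_{a,b}+\lm_bH_{a,c},\qquad H_{ab,c}=H_{a,c}\,\lm_b+H_{b,c}\,\rmu_a,\\
H_{b,a}=-H_{a,b}^\dagger .
\end{gathered}
\end{equation}
In terms of symbols, the three lines are sesquilinearity, the two Leibniz rules, and skewsymmetry. They determine a bracket from its values on the generators, so every bracket with these properties has the form \eqref{eq:master}.

Put $\ldb a_\lambda f\otimes g\rdb_L=\ldb a_\lambda f\rdb\otimes g$ and $\ldb a_\lambda f\otimes g\rdb_R=f\otimes\ldb a_\lambda g\rdb$, and
\begin{equation}\label{eq:third}
\ldb f\otimes g\,{}_\lambda\, c\rdb_L=\sum\tilde f\otimes\cS^qg\otimes\tilde g\,\lambda^q
\quad\text{if}\quad
\ldb f_\lambda c\rdb=\sum\tilde f\otimes\tilde g\,\lambda^q .
\end{equation}

\begin{definition}
A bracket with the properties \eqref{eq:axioms} makes $\A$ a \emph{double multiplicative PVA} if
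\begin{equation}\label{eq:J}
J_{a,b,c}:=\ldb a_\lambda\ldb b_\mu c\rdb\rdb_L-\ldb b_\mu\ldb a_\lambda c\rdb\rdb_R-\ldb\ldb a_\lambda b\rdb_{\lambda\mu}c\rdb_L
\end{equation}
vanishes for all $a,b,c\in\A$.
\end{definition}

\begin{theorem}[Casati--Wang]\label{thm:main}
Let $H$ be a skewsymmetric $\ell\times\ell$ difference operator, either local or nonlocal (see Section \ref{sec:nonloc}). Its $\lambda$ bracket makes $\A$ a double multiplicative PVA if and only if $H$ is Poisson.
\end{theorem}

\section{The correspondence for local operators}\label{sec:proof}

\subsection{Free parameters}

Let $\B=\A\langle x_n,y_n,z_n\rangle_{n\in\mathbb Z}$, where the new free variables have degree $0$ and $\cS$ raises their index. For $\xi,\eta\in\B^\ell$ put $\langle\xi,\eta\rangle=\itr\sum_i\xi_i\eta_i$. This pairing is symmetric, and $\langle\xi,L\eta\rangle=\langle L^\dagger\xi,\eta\rangle$. For $T=\sum f\otimes g\otimes h\,\lambda^p\mu^q$ in $\A^{\otimes3}[\lambda^{\pm1},\mu^{\pm1}]$ we write
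\[
T[x,y]=\sum f\,x_p\,g\,y_q\,h .
\]

A word containing each parameter once can be rotated and shifted so that it begins with $z$. Hence a functional $E$ that is linear in each of $x,y,z$ has the form
\[
E=\itr z\,T[x,y]+\itr z\,T'[y,x].
\]
The tensors $T$ and $T'$ are unique, because the map
\begin{equation}\label{eq:cut}
v\,z_n\,w\longmapsto\cS^{-n}(wv)
\end{equation}
on words linear in $z$ annihilates commutators and the image of $\cS-1$. We set $\symb E=T$. Thus $\symb$ reads off the words in which the parameters have the cyclic order $x,y,z$, and discards the others.

We evaluate a trivector $\omega=\sum\itr\theta_{i,p}\,f\,\theta_{j,q}\,g\,\theta_{k,r}\,h$ on $\xi^1,\xi^2,\xi^3\in\B^\ell$ as usual:
\[
\omega(\xi^1,\xi^2,\xi^3)=\sum_{\pi\in S_3}\sgn\pi\sum\itr(\cS^p\xi^{\pi1}_i)\,f\,(\cS^q\xi^{\pi2}_j)\,g\,(\cS^r\xi^{\pi3}_k)\,h .
\]
This is well defined, since rotating a word of degree $3$ produces no sign and permutes its three $\theta$'s evenly. If $e_1,\dots,e_\ell$ is the standard basis, then
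\begin{equation}\label{eq:recover}
3\omega=\sum_{i,j,k}\itr\theta_k\,T_{ijk}[\theta_i,\theta_j],\qquad T_{ijk}=\symb\omega(xe_i,ye_j,ze_k).
\end{equation}
Indeed, $\symb$ retains the three even permutations, and each of them gives back $\omega$ when the $\theta$'s are restored.

\subsection{The Jacobiator computed in two ways}

Let $F,G,K$ be functionals on $\B$ with variational derivatives $\xi,\eta,\zeta\in\B^\ell$. This means that $\pr_vF=\langle\xi,v\rangle$ for all $v\in\B^\ell$, and likewise for $G$ and $K$. Their Hamiltonian vector fields are
\[
X=\pr_{H\xi},\qquad Y=\pr_{H\eta},\qquad Z=\pr_{H\zeta}.
\]
The Jacobi identity for the bracket $\{F,G\}=\langle\xi,H\eta\rangle=YF=-XG$ is the vanishing of $XYK+YZF+ZXG$. We write $X(H)$ for the operator obtained by letting $X$ act on the coefficients of $H$ by the Leibniz rule. It is skewsymmetric, because $X$ commutes with $\cS$.

\begin{lemma}\label{lem:olver}
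We have $XYK+YZF+ZXG=-\Omega(\xi,\eta,\zeta)$.
\end{lemma}

\begin{proof}
Applying $X$ to $YK=\langle\zeta,H\eta\rangle$ gives
\begin{equation}\label{eq:XYK}
XYK=\langle X\zeta,H\eta\rangle-\langle X\eta,H\zeta\rangle+\langle\zeta,X(H)\eta\rangle .
\end{equation}
The derivations $[X,Y]$ and $\pr_{X(H\eta)-Y(H\xi)}$ agree on generators, so they are equal. Applying both to $K$ yields the symmetry of the second variation, $\langle X\zeta,H\eta\rangle=\langle Y\zeta,H\xi\rangle$. The right side is a cyclic permutation of $\langle X\eta,H\zeta\rangle$. Hence the first two terms of \eqref{eq:XYK} cancel in the cyclic sum, which leaves $\sum_{\rm cyc}\langle\zeta,X(H)\eta\rangle$.

On the other hand, a term $\lm_f\rmu_g\cS^p$ of $H^{ij}$ contributes to $-2\Omega$ the trivector
\[
\itr\theta_i\big((\pr_{H\Theta}f)\,\theta_{j,p}\,g-f\,\theta_{j,p}\,(\pr_{H\Theta}g)\big).
\]
The $\theta$ created by $\pr_{H\Theta}$ is the second one in the first summand and the third one in the other. On evaluation this transposition cancels the minus sign, so
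\begin{equation}\label{eq:Omega}
-2\Omega(\xi^1,\xi^2,\xi^3)=\sum_{\pi\in S_3}\sgn\pi\,\big\langle\xi^{\pi1},\pr_{H\xi^{\pi2}}(H)\,\xi^{\pi3}\big\rangle .
\end{equation}
Since $\pr_v(H)$ is skewsymmetric, the odd permutations repeat the even ones. Therefore $-\Omega(\xi,\eta,\zeta)=\sum_{\rm cyc}\langle\zeta,X(H)\eta\rangle$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $a,b,c\in\A$ and $F=\itr xa$, $G=\itr yb$, $K=\itr zc$. Then
\[
\symb(XYK+YZF+ZXG)=J_{a,b,c}.
\]
\end{lemma}

\begin{proof}
Here $\xi=a_*^\dagger x$, $\eta=b_*^\dagger y$ and $\zeta=c_*^\dagger z$. By \eqref{eq:master}, every $f\in\A$ satisfies
\[
Xf=H_{a,f}\,x,\qquad Yf=H_{b,f}\,y,\qquad Zf=H_{c,f}\,z .
\]
The three summands give the three terms of \eqref{eq:J}, in order. In each case we underline the part with cyclic order $x,y,z$.

If $\ldb b_\mu c\rdb=\sum f\otimes g\,\mu^q$, then
\[
XYK=\sum\itr\big(\,\underline{z\,(Xf)\,y_q\,g}+z\,f\,y_q\,(Xg)\big),
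\]
so $\symb XYK=\sum\ldb a_\lambda f\rdb\otimes g\,\mu^q=\ldb a_\lambda\ldb b_\mu c\rdb\rdb_L$.

If $\ldb a_\lambda c\rdb=\sum f\otimes g\,\lambda^p$, then
\[
YZF=-YXK=-\sum\itr\big(z\,(Yf)\,x_p\,g+\underline{z\,f\,x_p\,(Yg)}\,\big),
\]
so $\symb YZF=-\sum f\otimes\ldb b_\mu g\rdb\,\lambda^p=-\ldb b_\mu\ldb a_\lambda c\rdb\rdb_R$.

If $\ldb a_\lambda b\rdb=\sum f\otimes g\,\lambda^p$, then
\[
ZXG=\sum\itr\big(\,\underline{y\,(Zf)\,x_p\,g}+y\,f\,x_p\,(Zg)\big).
\]
Since $H_{c,f}^\dagger=-H_{f,c}$, the underlined part is, in the notation of \eqref{eq:third},
\[
-\sum\itr z\,H_{f,c}(x_p\,g\,y)=-\sum\itr z\,\tilde f\,x_{p+q}\,(\cS^qg)\,y_q\,\tilde g .
\]
So $\symb ZXG=-\sum\tilde f\otimes\cS^qg\otimes\tilde g\,\lambda^p(\lambda\mu)^q=-\ldb\ldb a_\lambda b\rdb_{\lambda\mu}c\rdb_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for local operators]
The properties \eqref{eq:axioms} always hold. By the two lemmas,
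\begin{equation}\label{eq:main}
J_{a,b,c}=-\symb\Omega\big(a_*^\dagger x,\;b_*^\dagger y,\;c_*^\dagger z\big)\qquad\text{for all }a,b,c\in\A .
\end{equation}
If $\Omega=0$, then every $J_{a,b,c}$ vanishes. Conversely, for $(a,b,c)=(u^i,u^j,u^k)$ the arguments of $\Omega$ are $xe_i,ye_j,ze_k$. If these $J_{a,b,c}$ vanish, then $\Omega=0$ by \eqref{eq:recover}.
\end{proof}

\begin{corollary}\label{cor:ham}
A local skewsymmetric operator is Poisson if and only if $\{-,-\}$ satisfies the Jacobi identity for all functionals on $\B$. In particular, every local Poisson operator is Hamiltonian.
\end{corollary}

\begin{proof}
Lemma \ref{lem:olver} gives one direction. Lemma \ref{lem:double} and the theorem give the other.
\end{proof}

\begin{example}
For $H=\lm_{u^2}-\rmu_{u^2}$ one finds $-\Omega=\itr(\theta\theta u^2\theta u-\theta\theta u\theta u^2)$. By \eqref{eq:main}, $J_{u,u,u}$ is the sum of the three cyclic permutations of $1\otimes u^2\otimes u-1\otimes u\otimes u^2$. This agrees with the quasi-Poisson triple bracket computed in \cite[\S5.1]{CW}.
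\end{example}

\section{Nonlocal operators}\label{sec:nonloc}

\subsection{Conventions}

Casati and Wang also admit one-sided series in $\cS$, such as the expansions of $L(\cS-1)^{-1}M$ with $L,M$ local. A one-sided series that is skewsymmetric term by term is finite. Their convention is therefore to take the adjoint of the closed form and expand it in the same direction as the operator. We spell out this convention; compare \cite[\S7]{FV}.

\begin{definition}
A \emph{nonlocal operator} is a finite sum of compositions of operators $\lm_f$, $\rmu_g$ and $\rho(\cS)$, with $f,g\in\A$ and $\rho\in\mathbb R(t)$. Adjoints are formed with $\rho(\cS)^\dagger=\rho(\cS^{-1})$. To \emph{expand} is to replace every rational function by its series in ascending powers of $\cS$, or every one by its series in descending powers. A matrix $H$ is skewsymmetric if $H$ and $-H^\dagger$ have the same expansion.
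\end{definition}

This class contains all the nonlocal operators of \cite{CW}. Formulae \eqref{eq:master} and \eqref{eq:axioms} are unchanged. Like the adjoint, $\Omega$ and $J_{a,b,c}$ are computed before expanding, factor by factor. For $\Omega$ this gives \eqref{eq:Omega}. For $J_{a,b,c}$, sesquilinearity and the Leibniz rules give
\begin{equation}\label{eq:Jnl}
\begin{split}
J_{a,b,c}[x,y]={}&\sum L\big((H_{a,f}x)(My)\big)-\sum L\big((Mx)(H_{b,g}y)\big)\\
&-\sum H_{f,c}\big((Mx)(L^\dagger y)\big).
\end{split}
\end{equation}
The sums run over the ways of singling out one multiplication in a composition: $L\,\lm_fM$ in $H_{b,c}$, then $L\,\rmu_gM$ in $H_{a,c}$, then $L\,\lm_fM$ in $H_{a,b}$. As in Lemma \ref{lem:double}, the three sums paired with $z$ are the parts with cyclic order $x,y,z$ of
\begin{equation}\label{eq:three}
\itr z\,X(H_{b,c})\,y,\qquad\itr z\,Y(H_{a,c})\,x,\qquad\itr y\,\pr_{H^\dagger\zeta}(H_{a,b})\,x .
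\end{equation}

All of these are \emph{trilinear expressions}. By this we mean finite sums of terms $\itr w$, where $w$ is built from elements of $\A$ and from $x,y,z$, each used once, by taking products and by applying operators $\rho(\cS)$ to subexpressions containing one or two parameters. Rotation and summation by parts,
\[
\itr v\,\rho(\cS)w=\itr\big(\rho(\cS^{-1})v\big)\,w,
\]
bring such an expression to the form $\itr z\,W$. The expansion of $W$ has finitely many terms containing a given pair $x_p,y_q$. We say that the expression \emph{vanishes} if this expansion is zero, and we define $\symb$ from the expansion as before. In accordance with \eqref{eq:recover}, $\Omega=0$ means that all the series $T_{ijk}=\symb\Omega(xe_i,ye_j,ze_k)$ are zero.

\subsection{Reduction to the local case}

\begin{lemma}\label{lem:transfer}
Let $E$ be a trilinear expression involving $\rho_1(\cS^{\pm1}),\dots,\rho_m(\cS^{\pm1})$.
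\begin{enumerate}
\item[(i)] Whether $E$ vanishes does not depend on the direction of expansion, on which parameter is brought to the front, or on how this is done.
\item[(ii)] If $E$ vanishes whenever the $\rho_k$ are replaced by polynomials, then $E$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\ge1$ and generic real $\alpha,\beta,\gamma$ with $\alpha\beta\gamma=1$, let $\B_N$ be the quotient of $\B$ by the relations
\[
u^i_{n+N}=u^i_n,\qquad x_{n+N}=\alpha x_n,\qquad y_{n+N}=\beta y_n,\qquad z_{n+N}=\gamma z_n .
\]
On subexpressions containing one or two parameters, $\cS^N$ is a scalar $\kappa\in\{\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1}\}$. There $\cS$ is diagonalisable over $\mathbb C$, with eigenvalues in the finite set $\Lambda$ of $N$-th roots of these six numbers. By genericity no $\rho_k$ has a pole in $\Lambda$. Since $\Lambda$ is closed under inversion and conjugation,
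\begin{equation}\label{eq:interp}
\rho_k(\cS^{\pm1})=\tilde\rho_k(\cS^{\pm1})
\end{equation}
for a real polynomial $\tilde\rho_k$ interpolating $\rho_k$ on $\Lambda$. Thus $E$ defines a functional $E_N$ on $\B_N$, which rotation and summation by parts do not change. We claim that
\begin{equation}\label{eq:crit}
E\text{ vanishes}\iff E_N=0\text{ for all $N$ and generic }\alpha,\beta,\gamma .
\end{equation}

Write $E=\itr z\,W$. The map \eqref{eq:cut} descends to $\B_N$ because $\alpha\beta\gamma=1$. So $E_N=0$ if and only if the value $W_N$ of $W$ in $\B_N$ is zero. Every rational function can be written as $P(t)/Q(t^N)$ with polynomials $P,Q$, and it then acts as $P(\cS)/Q(\kappa)$. Hence $W_N$ is a finite combination of words with lattice indices in $\{0,\dots,N-1\}$, whose coefficients are rational in $\alpha,\beta$. Expanding these coefficients gives the expansion of $W$ with indices reduced modulo $N$, where a word containing $x_p,y_q$ acquires the factor $\alpha^{\lfloor p/N\rfloor}\beta^{\lfloor q/N\rfloor}$. This reduction keeps different pairs $(p,q)$ apart. For a fixed pair, the finitely many reduced words that occur stay distinct when $N$ is large. This proves \eqref{eq:crit}.

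The right side of \eqref{eq:crit} involves none of the choices in (i), so (i) follows. Under the hypothesis of (ii), equation \eqref{eq:interp} gives $E_N=0$.
\end{proof}

The rules used for nonlocal variables in \cite[\S6.2]{CW} all hold in $\B_N$. By \eqref{eq:crit}, a trivector that they reduce to zero vanishes in the present sense.

\begin{proof}[Proof of Theorem \ref{thm:main} for nonlocal operators]
Both sides of \eqref{eq:main} depend only on the expansions of $H$ and $H^\dagger$. Indeed, by Lemma \ref{lem:transfer}(i) we may examine each term of \eqref{eq:Omega} and \eqref{eq:three} with its first parameter in front, and its expansion is then computed termwise from those two series. We may therefore replace $H$ by $\frac12(H-H^\dagger)$.

Written in this way, $H$ stays skewsymmetric when its rational functions are replaced by arbitrary polynomials. After any such replacement \eqref{eq:main} holds, by Section \ref{sec:proof}. By Lemma \ref{lem:transfer}(ii), it holds for $H$.

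On generators, \eqref{eq:main} reads $J_{u^i,u^j,u^k}=-T_{ijk}$, so the double Jacobi identity implies $\Omega=0$. For general $a,b,c$ it reads
\[
J_{a,b,c}[x,y]=-\sum_{i,j,k}(c_*)_k\,T_{ijk}\big[(a_*^\dagger x)_i,(b_*^\dagger y)_j\big].
\]
The operators $a_*,b_*,c_*$ are local, so the substitution can be made term by term. Hence $\Omega=0$ implies $J_{a,b,c}=0$.
\end{proof}

\section{Discussion and further work}\label{sec:disc}

The theorem is contained in identity \eqref{eq:main}, which holds whether or not $H$ is Poisson. It says that the double Jacobiator is, up to sign, the trivector $\Omega$ evaluated on three variational derivatives. Since $a,b,c$ are arbitrary, the fact that the double Jacobi identity can be checked on generators is a consequence of the proof and is not needed beforehand.

Corollary \ref{cor:ham} locates the difference between Hamiltonian and Poisson operators stressed in \cite{CW}. Both notions ask for the Jacobi identity of the same bracket. The first asks for it on functionals of the $u^i$ alone, and the second also on functionals with noncommuting coefficients.

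The nonlocal operators considered here, like those appearing in \cite{CW}, have denominators with constant coefficients. It would be interesting to extend Lemma \ref{lem:transfer} to inverses of difference operators with variable coefficients.

\end{document}
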